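\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mell}{M_{\mathrm{ell}}}
\newcommand{\Mcub}{M_{\mathrm{cubic}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Noncommutative cubic surfaces and the six terms of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdelgadir, Okawa and Ueda proved that the moduli space of genus one curves with nine line bundles is birational to the moduli space of marked noncommutative cubic surfaces, with inverse given by moduli of quiver representations. Their proof uses a toric degeneration and a computer calculation. We give a short proof by hand, valid in every characteristic. The six terms of a $3\times3$ determinant satisfy one cubic equation, and the quiver relations impose three linear equations on them. This exhibits the moduli space of representations as a plane cubic. We also show that the commutative cubic surfaces form the graph of a morphism, which reproves the immersion theorem of the same authors.
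\end{abstract}

\maketitle

\section{Introduction}

Abdelgadir, Okawa and Ueda \cite{AOU} parametrize marked noncommutative cubic surfaces by the relations of a quiver with nine vertices. A genus one curve with nine suitable line bundles determines such relations. Conversely, the relations determine a moduli space of stable representations with nine tautological bundles. The main theorem \cite[Theorem 1.1]{AOU} says that, for some stability parameter, these two constructions are birational inverses.

\subsection*{Previous proofs}
The proof in \cite[\S\S6--7, Appendix A]{AOU} is in characteristic zero. It treats the moduli space of representations as a subscheme of a toric tenfold and degenerates the relations to monomials. A Macaulay2 computation shows that the resulting curve, which has 18 components, is connected. Semicontinuity and adjunction then give a connected reduced curve with trivial dualizing sheaf for general relations. Finally, the given genus one curve is embedded in the moduli space, and a duality argument shows that the embedding is an isomorphism.

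Okawa and Ueda \cite{OU} later proved a birationality theorem for all del Pezzo types. They construct the inverse differently, using mutations, the classification of noncommutative planes and noncommutative blow-ups. Its description by quiver representations is left there as an expectation, with a reference to \cite{AOU} for the present case. We know of no other proof of \cite[Theorem 1.1]{AOU}.

\subsection*{What is new}
We solve the quiver relations by Cramer's rule, and find that the moduli space of representations is a general plane section of the cubic fourfold
\[
e_1e_2e_3=o_1o_2o_3\qquad\text{in }\PP^5 .
\]
Its smoothness, connectedness and genus, and the degrees of its tautological bundles, are read off from this. We need no degeneration, computer calculation, duality theory or derived category, and we take only definitions from \cite{AOU}. The proof works in every characteristic and for an explicit cone of stability parameters, which contains the one used in \cite{AOU}. In \S\ref{s:B} we also give a short direct proof of \cite[Theorem 1.2]{AOU}.

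Eliminating variables from bilinear relations by a determinant is the method of Artin, Tate and Van den Bergh \cite{ATV} for noncommutative planes. The fourfold is classically known as the Perazzo cubic. It is also the toric variety of the Birkhoff polytope $B_3$, familiar in the theory of toric quiver varieties; see \cite{DJ}.

\section{Definitions and statement}\label{s:def}

We work over an algebraically closed field. The indices $i,j,k$ run through $\{1,2,3\}$.

\subsection*{Relations}
The quiver has vertices $a_i,b_j,c_k$ and arrows $x_{ij}\colon a_i\to b_j$ and $y_{jk}\colon b_j\to c_k$. An array $w=(w_{ijk})\in\Gm^{27}$ defines nine relations
\begin{equation}\label{e:rel}
\sum_j w_{ijk}\,x_{ij}\,y_{jk}=0\qquad\text{for all }i,k .
\end{equation}
Rescaling the arrows and the relations replaces $w_{ijk}$ by $\alpha_{ij}\beta_{jk}\gamma_{ik}w_{ijk}$. Let $M^\circ$ be the quotient of $\Gm^{27}$ by these rescalings. Each class has a unique representative with $w_{ijk}=1$ whenever one of the indices is $1$, so $M^\circ\cong\Gm^8$. The compact moduli spaces $\overline M_\chi$ of \cite{AOU} are toric compactifications of $M^\circ$, so we may use $M^\circ$ for birational statements.

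\subsection*{Decuples}
An \emph{admissible decuple} is a smooth projective curve $Y$ of genus one with line bundles $L_{a_i},L_{b_j},L_{c_k}$ of degrees $0,1,2$ respectively, no two of them isomorphic. Decuples are taken up to isomorphism and up to tensoring all the $L_v$ with one line bundle. Let $\Mell$ be their moduli space.

Normalize $L_{a_1}=\cO_Y$ and write $L_{b_1}=\cO_Y(P)$. Each of the other seven bundles is $\cO_Y(P_v+(\deg L_v-1)P)$ for a unique point $P_v$. So an admissible decuple is an elliptic curve $(Y,P)$ with seven further points, subject to an open condition. Hence $\Mell$ is an irreducible variety of dimension $1+7=8$. (The general decuple has no automorphisms, so the distinction between coarse and fine moduli does not matter here.)

By Riemann--Roch, $\Hom(L_{a_i},L_{b_j})$ and $\Hom(L_{b_j},L_{c_k})$ are one-dimensional. Choose generators $x_{ij}$ and $y_{jk}$. For fixed $i,k$, the three products $x_{ij}y_{jk}$ lie in the two-dimensional space $\Hom(L_{a_i},L_{c_k})$. They are not all proportional, because the zeros of $x_{i1},x_{i2},x_{i3}$ are three distinct points and cannot all lie in one effective divisor of degree two. Therefore
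\begin{equation}\label{e:unique}
\text{the three products $x_{ij}y_{jk}$ satisfy exactly one linear relation, up to a scalar.}
\end{equation}
These are the relations of the algebra $\End(\bigoplus_v L_v)$, and they define the map $\cA$ of \cite[\S7]{AOU}. It is a morphism to $M^\circ$ on the open subset of $\Mell$ where all 27 coefficients are nonzero. The proof will show that this subset is nonempty.

\subsection*{Representations}
A representation of dimension vector $(1,\dots,1)$ is a pair $(x,y)$ of $3\times3$ matrices satisfying \eqref{e:rel}. These pairs form a closed subscheme $R\subset\mathbb A^{18}$. The torus $G=\Gm^9/\Gm$ acts on $R$ by changes of basis at the vertices.

Call a set $S$ of vertices \emph{closed} for $(x,y)$ if no nonzero arrow leaves $S$. Let $\theta$ be an integer weight on the vertices with total weight zero. The pair $(x,y)$ is \emph{$\theta$-stable} if $\theta(S)=\sum_{v\in S}\theta(v)>0$ for every nonempty proper closed set $S$; see \cite{King}. (The right submodules considered in \cite[\S7]{AOU} are the complements of closed sets, and have negative weight.)

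Let $N_\theta(w)$ be the quotient by $G$ of the open subscheme of stable points of $R$. It carries tautological line bundles $U_v$, which we normalize by $U_{a_1}=\cO$, and the arrows are homomorphisms between them. Put $\cN_\theta(w)=(N_\theta(w),(U_v)_v)$.

\begin{theorem}\label{t:A}
Suppose that
\begin{equation}\label{e:theta}
\theta(b_j)>0,\qquad \theta(c_k)>0,\qquad \theta(a_i)+\theta(b_j)<0\qquad\text{for all }i,j,k.
\end{equation}
Then $\cN_\theta(w)$ is an admissible decuple for general $w$, and
\[
\cA\colon\Mell\dashrightarrow M^\circ,\qquad \cN_\theta\colon M^\circ\dashrightarrow\Mell
\]
are birational inverses of each other.
\end{theorem}

The generic parameter $\theta=(-11,-11,-11;\,3,3,6;\,7,7,7)$ used in \cite{AOU} satisfies \eqref{e:theta}. So Theorem~\ref{t:A} contains \cite[Theorem 1.1]{AOU}.

\section{Proof of Theorem \ref{t:A}}

\subsection{The six terms of a determinant}
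For a $3\times3$ matrix $x$ and $\sigma\in S_3$, put
\[
u_\sigma(x)=x_{1\sigma(1)}x_{2\sigma(2)}x_{3\sigma(3)},\qquad u(x)=(u_\sigma(x))_{\sigma\in S_3}.
\]
The three even terms and the three odd terms have the same product, namely $\prod x_{ij}$. So if $u(x)\neq0$, then $u(x)$ defines a point of the irreducible cubic fourfold
\[
Z=\Bigl\{\prod_{\sigma\text{ even}}u_\sigma=\prod_{\sigma\text{ odd}}u_\sigma\Bigr\}\subset\PP^5 .
\]
It contains the nine linear spaces $H_{ij}=\{u_\sigma=0\text{ whenever }\sigma(i)=j\}\cong\PP^3$. Let $Z^\circ\subset Z$ be the open set where at most two coordinates vanish, that is, the complement of the coordinate planes. Let $X$ be the variety of matrices with at most one zero entry.

\begin{lemma}\label{l:Z}
We have $u^{-1}(Z^\circ)=X$. The map $u$ identifies the quotient of $X$ by row and column scalings with $Z^\circ$, and the divisor $x_{ij}=0$ with $H_{ij}\cap Z^\circ$. The variety $Z^\circ$ is smooth.
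\end{lemma}

\begin{proof}
An even and an odd permutation agree in exactly one place. This gives a bijection between the nine such pairs and the nine positions $(i,j)$. So one zero entry kills exactly two coordinates, and two zero entries kill at least three. This proves the first claim.

On $Z$, some even coordinate vanishes if and only if some odd one does. Hence $Z^\circ$ is covered by the nine charts
\[
Z_{ij}=\{u\in Z: u_\sigma\ne0\text{ whenever }\sigma(i)\ne j\}.
\]
The preimage of $Z_{ij}$ consists of the matrices in which only $x_{ij}$ may vanish. By symmetry take $(i,j)=(3,3)$. Scaling rows and columns brings such a matrix to a unique normal form
\[
x=\begin{pmatrix}1&1&1\\1&p&q\\1&r&s\end{pmatrix},\qquad (p,q,r,s)\in\Gm^3\times\mathbb A^1 .
\]
Listing the even terms first, we get
\[
u(x)=(e_1:e_2:e_3:o_1:o_2:o_3)=(ps:q:r:qr:s:p).
\]
This is an isomorphism from $\Gm^3\times\mathbb A^1$ onto $Z_{33}=\{e_2e_3o_1o_3\neq0\}$, with inverse
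\[
q=o_1/e_3,\qquad r=o_1/e_2,\qquad p=q\,o_3/e_2,\qquad s=q\,o_2/e_2 .
\]
In this chart $H_{33}$ has ideal $(ps,s)=(s)$, and the other $H_{ij}$ do not meet the chart.
\end{proof}

\subsection{Three linear equations}
Let $y_k$ be the $k$-th column of $y$. Define the $3\times3$ matrices $w_k=(w_{ijk})_{i,j}$ and $D_k(x)=(w_{ijk}x_{ij})_{i,j}$. The relations \eqref{e:rel} say that $D_k(x)y_k=0$ for all $k$. The key point is that $\det D_k(x)$ is \emph{linear} in $u(x)$:
\begin{equation}\label{e:det}
\det D_k(x)=\langle u(w_k),u(x)\rangle,\qquad\text{where }\ \langle v,u\rangle=\sum_\sigma\sgn(\sigma)\,v_\sigma u_\sigma .
\end{equation}
Put
\[
\Pi_w=\{u\in\PP^5:\langle u(w_k),u\rangle=0\text{ for }k=1,2,3\},\qquad E_w=\Pi_w\cap Z .
\]

\begin{lemma}\label{l:plane}
For general $w$, the space $\Pi_w$ is a plane disjoint from the coordinate planes, and the scheme $E_w$ is a smooth cubic curve in it.
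\end{lemma}

\begin{proof}
A general plane in $\PP^5$ misses the coordinate planes, since $2+2<5$. So it meets $Z$ only inside the smooth variety $Z^\circ$. Bertini's theorem says, in every characteristic, that a general linear section of a smooth locally closed subvariety of projective space is smooth of the expected dimension \cite[\S6]{J}. Hence a general plane meets $Z$ in a smooth cubic curve.

It remains to see that $w\mapsto\Pi_w$ dominates the Grassmannian of planes. A smooth plane cubic spans its plane, so a general plane is spanned by three points of $Z$. By Lemma~\ref{l:Z}, the map $w\mapsto(u(w_1),u(w_2),u(w_3))$ dominates $Z^3$. So the span of the $u(w_k)$ is a general plane, and so is its orthogonal complement $\Pi_w$.
\end{proof}

The relations \eqref{e:rel} have the \emph{transposition symmetry} $(x,y,w)\mapsto(y^{\mathsf T},x^{\mathsf T},w^{\mathsf T})$, where $w^{\mathsf T}_{ijk}=w_{kji}$. Call $w$ \emph{good} if
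\begin{enumerate}
\item[(i)] the conclusion of Lemma~\ref{l:plane} holds for both $w$ and $w^{\mathsf T}$, and
\item[(ii)] for $j\ne j'$, the matrix $(w_{ijk}/w_{ij'k})_{i,k}$ does not have rank one.
\end{enumerate}
The good arrays form a dense open set which is invariant under transposition. It is also invariant under rescaling, which moves $\Pi_w$ by a diagonal automorphism preserving $Z$. From now on $w$ is good.

\subsection{Solving the relations}
Consider the open subscheme
\[
R'=\{(x,y)\in R:\ u(x)\neq0\text{ and $y$ has no zero column}\}.
\]

\begin{lemma}\label{l:solve}
The map $(x,y)\mapsto u(x)$ induces an isomorphism of schemes $R'/G\cong E_w$. On this curve the zero scheme of each $x_{ij}$ is a single reduced point, and these nine points are distinct.
\end{lemma}

\begin{proof}
Multiplying $D_ky_k=0$ by the adjugate matrix gives $(\det D_k)y_k=0$. Locally on $R'$ some entry of $y_k$ is invertible, so $\det D_k=0$ on $R'$. By \eqref{e:det}, $u$ maps $R'$ to $E_w\subset Z^\circ$. In particular $x\in X$.

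Over a chart $Z_{ij}$, put $x$ in the normal form of Lemma~\ref{l:Z}. What remains of $G$ scales the three columns $y_k$. So over this chart $R'/G$ is the subscheme
\begin{equation}\label{e:chart}
\{D_1y_1=D_2y_2=D_3y_3=0\}\subset(E_w\cap Z_{ij})\times(\PP^2)^3 .
\end{equation}

The three functions $\det D_k$ cut out the smooth curve $E_w\cap Z_{ij}$ in the smooth fourfold $Z_{ij}$. So their differentials are independent at every point of the curve. Since $d(\det D_k)=\tr(\adj(D_k)\,dD_k)$, the matrix $\adj(D_k)$ is nowhere zero on the curve. Thus, locally, some $2\times2$ minor of $D_k$ is invertible. By Cramer's rule the two corresponding equations determine $[y_k]\in\PP^2$ as a regular function of $x$. The third equation is then $\det D_k=0$, which holds on $E_w$. So \eqref{e:chart} is the graph of a morphism on $E_w\cap Z_{ij}$, and $R'/G\cong E_w$.

By Lemma~\ref{l:Z}, the zero scheme of $x_{ij}$ is $E_w\cap H_{ij}=\Pi_w\cap H_{ij}$. A plane and a $\PP^3$ in $\PP^5$ meet in a nonempty linear space. Here it is a point, because a line in $H_{ij}$ would meet a coordinate plane. The nine points are distinct because $x\in X$.
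\end{proof}

\begin{lemma}\label{l:stable}
\textup{(a)} The assertions of Lemma~\ref{l:solve} about the $x_{ij}$ also hold for the $y_{jk}$.

\textup{(b)} If $\theta$ satisfies \eqref{e:theta}, then $R'$ is the $\theta$-stable locus of $R$.
\end{lemma}

\begin{proof}
We use the following small case of Hall's marriage theorem.
\begin{itemize}
\item[$(*)$] If a $3\times3$ matrix $x$ has at most one zero in each row and has no zero column, then $u(x)\neq0$.
\end{itemize}
Indeed, each zero kills two of the six terms, so $u(x)=0$ requires three zeros that kill disjoint pairs. Zeros in different rows and different columns kill a common term, so the three zeros would fill a column.

(a) Let $(x,y)\in R'$, so that $x\in X$. Since $D_k$ has no zero column, its nonzero kernel vector $y_k$ has at most one zero entry. Suppose that a row of $y$ is zero, say the third. Then all $y_{1k}$ and $y_{2k}$ are nonzero, and
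\[
w_{i1k}\,x_{i1}\,y_{1k}=-w_{i2k}\,x_{i2}\,y_{2k}\qquad\text{for all }i,k.
\]
As $x_{i1}$ and $x_{i2}$ cannot both vanish, neither does. Then $w_{i1k}/w_{i2k}=-(x_{i2}/x_{i1})(y_{2k}/y_{1k})$, contrary to (ii). So $y$ has no zero row, and $(*)$ gives $u(y^{\mathsf T})\ne0$. Also $x^{\mathsf T}$ has no zero column.

Thus transposition maps the scheme $R'$ for $w$ into the scheme $R'$ for $w^{\mathsf T}$. By symmetry it identifies them. Now apply Lemma~\ref{l:solve} to $w^{\mathsf T}$.

(b) Let $(x,y)\in R$ be stable. If $x$ or $y$ had a zero column, the complement of the corresponding vertex $b_j$ or $c_k$ would be closed and of negative weight. Suppose that row $i$ of $x$ vanishes outside column $j$. Then \eqref{e:rel} gives $x_{ij}y_{jk}=0$ for all $k$. So $\{a_i\}$ or $\{a_i,b_j\}$ is closed, which is impossible because both have negative weight. Hence $(*)$ applies to $x$, and $(x,y)\in R'$.

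Conversely, let $(x,y)\in R'$. By Lemma~\ref{l:solve} and (a), each of $x$ and $y$ has at most one zero entry. Let $S$ be a nonempty proper closed set. If $S$ contains no $a_i$, then $\theta(S)>0$. Otherwise $S$ contains at least two of the $b_j$, and hence all the $c_k$. If its complement contains the remaining $b_j$, then the complement also contains every $a_i$ with $x_{ij}\neq0$. So the complement consists of at least one $a_i$ and at most one $b_j$. It has negative weight by \eqref{e:theta}, so again $\theta(S)>0$.
\end{proof}

\subsection{End of the proof}
By Lemmas~\ref{l:solve} and~\ref{l:stable}, $N_\theta(w)\cong E_w$ is a smooth plane cubic, and
\[
U_{b_j}\otimes U_{a_i}^{-1}\cong\cO(p_{ij}),\qquad U_{c_k}\otimes U_{b_j}^{-1}\cong\cO(q_{jk}),
\]
where $p_{ij}$ and $q_{jk}$ are the zeros of $x_{ij}$ and $y_{jk}$. So the $U_v$ have degrees $0,1,2$ as required. The $p_{ij}$ are distinct, the $q_{jk}$ are distinct, and distinct points of a genus one curve are not linearly equivalent. Hence $\cN_\theta(w)$ is admissible.

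Let $V\subset M^\circ$ be the dense open set of good classes, represented by normalized arrays as in \S\ref{s:def}. The formulas in Lemma~\ref{l:solve} are regular in $w$. So the $N_\theta(w)$ form a smooth family of plane cubics over $V$, with tautological bundles on the total space. Thus $\cN_\theta\colon V\to\Mell$ is a morphism.

The tautological arrows are nonzero and satisfy \eqref{e:rel}. By \eqref{e:unique},
\[
\cA(\cN_\theta(w))=w\qquad\text{for all }w\in V .
\]
In particular $\cN_\theta$ is injective on $V$. Since $V$ and $\Mell$ are both irreducible of dimension $8$, the image $\cN_\theta(V)$ is dense. The rational map $\cN_\theta\circ\cA$ is the identity on this dense set, so it is the identity. This proves Theorem~\ref{t:A}. \qed

\section{Commutative cubic surfaces}\label{s:B}

Let $\Mcub$ be the moduli space of six ordered points of $\PP^2$ in general position (no three on a line, and not all on a conic). Their blow-up is a marked cubic surface, with line class $l$ and exceptional curves $l_1,\dots,l_6$. Following \cite{AOU}, put
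\begin{gather*}
L_{a_1}=\cO,\qquad L_{a_2}=\cO(-2l+l_1+\dots+l_6),\qquad L_{a_3}=\cO(-l+l_1+l_2+l_3),\\
L_{b_j}=\cO(l_j),\qquad L_{c_k}=\cO(l-l_{3+k}).
\end{gather*}
Let $\iota$ send the six points to the relations of $\End(\bigoplus_vL_v)$.

Let $T\cong\Gm^4$ be the torus of $3\times3$ matrices with nonzero entries, modulo row and column scalings. The scalars $\beta_{jk}$ can be used to make every $w_{3jk}$ equal to $1$. This gives an isomorphism
\[
M^\circ\cong T\times T,\qquad w\mapsto\bigl((w_{1jk}/w_{3jk})_{j,k},\ (w_{2jk}/w_{3jk})_{j,k}\bigr).
\]
Take the first three points to be the coordinate points $\varepsilon_1,\varepsilon_2,\varepsilon_3$, and write the last three as the columns $m_k$ of a matrix $m=(m_{jk})$. Its entries are nonzero, and it is unique up to row and column scalings. This identifies $\Mcub$ with an open subset of $T$.

\begin{theorem}
The map $\iota$ has the form $m\mapsto(m,f(m))$ for a morphism $f\colon\Mcub\to T$. In particular, $\iota\colon\Mcub\to M^\circ$ is a locally closed immersion.
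\end{theorem}

\begin{proof}
Write homomorphisms as forms in the coordinates $z=(z_1,z_2,z_3)$ of $\PP^2$. The arrows are
\[
x_{1j}=1,\qquad x_{2j}=Q_j,\qquad x_{3j}=z_j,\qquad y_{jk}=\det(\varepsilon_j,m_k,z),
\]
where $Q_j$ is the irreducible conic through the five points other than the $j$-th. Fix $i$ and $k$. The lines $y_{1k},y_{2k},y_{3k}$ are distinct, and $y_{jk}$ is the only linear factor of $x_{ij}y_{jk}$ that vanishes at $m_k$. So no two of the three products $x_{ij}y_{jk}$ are proportional. A nontrivial linear relation among them is therefore unique up to a scalar, and all its coefficients are nonzero.

For $i=1$ and $i=3$ the relations are
\[
\sum_j m_{jk}\,y_{jk}=\det(m_k,m_k,z)=0,\qquad \sum_j z_j\,y_{jk}=\det(z,m_k,z)=0 .
\]
So $w_{1jk}=m_{jk}$ and $w_{3jk}=1$, and the first component of $\iota(m)$ is $m$.

For $i=2$ the three products are sections of $\cO(-K-l_{3+k})$, where $K$ is the canonical class. These sections are the linear forms on $\PP^3$ that vanish on the line $l_{3+k}$ of the cubic surface. They form a two-dimensional space, so a relation exists. It is the kernel of a matrix of constant rank whose entries are regular in $m$, so it defines a morphism $f\colon\Mcub\to T$.

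The graph of $f$ is a closed immersion into $\Mcub\times T$, which is open in $T\times T\cong M^\circ$.
\end{proof}

\begin{thebibliography}{AOU}

\bibitem[AOU]{AOU}
T.~Abdelgadir, S.~Okawa and K.~Ueda,
\emph{Compact moduli of marked noncommutative cubic surfaces},
arXiv:2404.00175 (2024).

\bibitem[ATV]{ATV}
M.~Artin, J.~Tate and M.~Van den Bergh,
\emph{Some algebras associated to automorphisms of elliptic curves},
The Grothendieck Festschrift, Vol.~I, Progr. Math. 86, Birkh\"auser, 1990, 33--85.

\bibitem[DJ]{DJ}
M.~Domokos and D.~Jo\'o,
\emph{Toric quiver cells},
arXiv:1609.03618 (2016).

\bibitem[J]{J}
J.-P.~Jouanolou,
\emph{Th\'eor\`emes de Bertini et applications},
Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[K]{King}
A.~D.~King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford (2) 45 (1994), 515--530.

\bibitem[OU]{OU}
S.~Okawa and K.~Ueda,
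\emph{Marked Artin--Schelter surfaces of del Pezzo types},
arXiv:2508.04986 (2025).

\end{thebibliography}

\end{document}
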